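# Hamilton cycles in the central levels of subspace lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every prime power $q$ and all $m\ge1$ and $1\le \ell\le m+1$, the middle $2\ell$ levels of the subspace lattice of $\mathbb F_q^{2m+1}$ have a Hamilton cycle. Hence cyclic optimal subspace Gray codes exist exactly in odd dimensions, which answers a question of Schwartz and Etzion. The case $\ell=1$ settles the $q$-analog of the middle levels problem for all parameters. We also strengthen Schwartz's theorem on Grassmannian Gray codes.

## 1. Introduction

The *projective-space graph* $\mathcal P_q(n)$ has the subspaces of $\mathbb F_q^n$ as its vertices. Two subspaces are adjacent if one is a hyperplane of the other. A Hamilton cycle of $\mathcal P_q(n)$ is a *cyclic optimal subspace Gray code*. For $m\ge 1$ and $1\le\ell\le m+1$, let $\Gamma_q(m,\ell)$ be the subgraph of $\mathcal P_q(2m+1)$ induced by the dimensions $m+1-\ell,\dots,m+\ell$.

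### Previous results

* Schwartz [9] proved that the $k$-subspaces of $\mathbb F_q^n$ can be listed cyclically so that consecutive ones meet in dimension $k-1$.
* He also showed that $\mathcal P_q(n)$ has no Hamilton cycle for even $n\ge2$, and gave cyclic optimal subspace Gray codes for $n=1,3,5$. He left the other odd dimensions open. (His closing question says "even", evidently a misprint.) The problem is also posed by Etzion [4, §14.1].
* Etzion [3] asked whether the middle levels graph $\Gamma_q(m,1)$ is always Hamiltonian, and proved this for $m=1,2$. See also [4, Research problem 96].
* Bradač and Janzer [1] proved that a bipartite $d$-regular graph on $N$ vertices with second eigenvalue $(1-\delta)d$ is Hamiltonian if $N$ is large and $d>(3\delta^{-1}\log N)^{10^8}$. The graph $\Gamma_q(m,1)$ has $d>q^m$, $\log N=O(m^2\log q)$ and $\delta>1-q^{-1/2}$. So their theorem gives the case $\ell=1$ outside a finite but very large set of pairs $(q,m)$; for $q=2$ it needs $m\ge10^8$. It does not apply when $\ell\ge2$, where the graphs are far from regular.

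To my knowledge, no case with $\ell\ge2$ and $m\ge3$ was known. The analogous problems for subsets were solved by Mütze [7] for $\ell=1$, and by Gregor, Mička and Mütze [5] in general.

### New results

**Theorem 1.** *The graph $\Gamma_q(m,\ell)$ has a Hamilton cycle for every prime power $q$, every $m\ge1$ and every $1\le\ell\le m+1$.*

Taking $\ell=m+1$ and using Schwartz's nonexistence theorem, we find that **a cyclic optimal subspace Gray code of $\mathbb F_q^n$ exists if and only if $n$ is odd**. Taking $\ell=1$ solves Etzion's problem with no exceptions.

**Theorem 2.** *If $1\le k<n/2$, the $k$-subspaces of $\mathbb F_q^n$ have a cyclic ordering $(U_i)$ in which the sums $U_i+U_{i+1}$ have dimension $k+1$ and are pairwise distinct.*

Without the words "pairwise distinct" this is Schwartz's Grassmannian theorem. The range is best possible, since for $n/2\le k<n$ there are fewer $(k+1)$-subspaces than $k$-subspaces. By duality, for $n/2<k<n$ the consecutive intersections can be made distinct. Both theorems concern existence; we make no claim about encoding complexity.

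Theorem 1 is proved by induction on $m$. Relative to an incident point and hyperplane, the subspaces in general position split into small incidence graphs, which we arrange in a ring. A network flow attaches the other subspaces, and local switches merge everything into one cycle. The switching is in the spirit of Kotzig [6], and we use one rotation in the sense of Pósa [8]. The only outside results needed are Dirac's theorem [2] and the integrality theorem for network flows.

## 2. Two tools

### 2.1 Ordering cosets

**Lemma 3.** *Let $K_i$ $(i\in\mathbb Z/L\mathbb Z)$ be subgroups of equal order that generate a finite abelian group $G$. Then all pairs $(i,D)$, with $D$ a coset of $K_i$, can be arranged in one cyclic sequence in which each $(i,D)$ is followed by some $(i+1,D')$ with $D\cap D'\ne\emptyset$.*

*Proof.* A coset $E$ of $K_i+K_{i+1}$ contains equally many cosets of $K_i$ and of $K_{i+1}$, and each of the former meets each of the latter. Choose a bijection between them for each $i$ and $E$. This defines a permutation of the pairs. Make the choices so that it has as few cycles as possible.

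The pairs $(i,D)$ with $D\subseteq E$ lie on one cycle, since otherwise exchanging two successors would merge two cycles. That cycle also contains their successors, which are all the pairs $(i+1,D')$ with $D'\subseteq E$. So for each $g\in G$, all pairs $(i,g+K_i)$ lie on one cycle $c(g)$. The function $c$ is invariant under every $K_i$, and is therefore constant. ∎

### 2.2 The affine plane without vertical lines

Let $B_q$ be the bipartite graph of *points* $(a,b)\in\mathbb F_q^2$ and *lines* $[s,t]$, $s,t\in\mathbb F_q$, in which $(a,b)$ is adjacent to $[s,t]$ when $b=sa+t$. It is $q$-regular and has no 4-cycle. The *class* of the point $(a,b)$ is $a$, and the class of the line $[s,t]$ is $s$.

The maps $(a,b)\mapsto(\lambda a+a_0,\ \mu b+\nu a+b_0)$ with $\lambda\mu\ne0$ induce automorphisms. They act transitively on each of the following:

* quadruples $(\alpha,\alpha',\beta,\beta')$ of two distinct point classes and two distinct line classes;
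* adjacent point–line pairs;
* non-adjacent point–line pairs.

**Lemma 4.** *The graph $B_q$ has an oriented Hamilton cycle in which two edges lead from the same point class to the same line class.*

*Proof.* The graph $B_2$ is an 8-cycle whose classes are the antipodal pairs, so the claim holds for $q=2$. For $q=3$, take

$$\begin{gathered}(0,0),[0,0],(2,0),[2,2],(1,1),[0,1],(2,1),[2,0],(1,2),\\ [1,1],(0,1),[2,1],(1,0),[1,2],(0,2),[0,2],(2,2),[1,0].\end{gathered}$$

The two edges are those leaving $(0,0)$ and $(0,2)$.

Let $q\ge4$. Order $\mathbb F_q$ cyclically as $t_1,\dots,t_q$ with $t_{j+1}\ne t_j+1$ for all $j$. For $q=4$ use $0,\omega,1,\omega+1$, where $\omega\notin\mathbb F_2$. For $q=5$ use $4,3,2,1,0$. For $q\ge7$, the graph joining elements whose difference is not $\pm1$ has minimum degree at least $q-3\ge q/2$, so Dirac's theorem gives such an order.

Put $Q_b=\{(a,b):a\ne0\}$ and $L_t=\{[s,t]:s\ne0\}$. For $b\ne t$, the edges between $Q_b$ and $L_t$ form a perfect matching. Take these matchings along the cyclic sequence
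$$L_{t_1},\ Q_{t_1+1},\ L_{t_2},\ Q_{t_2+1},\ \dots,\ L_{t_q},\ Q_{t_q+1}.$$
They form at most $q-1$ disjoint cycles, each of which uses an edge of every one of these matchings. The uncovered vertices are the lines $[0,b]$, adjacent to all of $Q_b$, and the points $(0,t)$, adjacent to all of $L_t$.

For $j=1,\dots,q$, put $b=t_j+1$ and $t=t_{j+1}$. Choose two edges $v_1w_1,v_2w_2$ with $v_i\in Q_b$ and $w_i\in L_t$, and replace them by the paths $v_1,[0,b],v_2$ and $w_1,(0,t),w_2$. The choice is made as follows.

* If there are several cycles, choose edges on different cycles. This is possible because this matching is still untouched. The two cycles merge.
* If there is one cycle, choose two edges that it traverses in the same direction. This is possible because $q-1\ge3$. The result is again one cycle.

After $q$ steps we have a Hamilton cycle. It still contains the $q$ edges joining $(1,t+1)$ to $[1,t]$. In one of its two orientations, at least two of these lead from the point to the line. ∎

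A path has *kind* $\alpha\beta$ if one end is a point of class $\alpha$ and the other is a line of class $\beta$.

**Lemma 5.** *Let $\alpha\ne\alpha'$ be point classes and $\beta\ne\beta'$ line classes.*

**(a)** *The vertices of $B_q$ can be partitioned into paths with any one of the following lists of kinds:*
$$(\alpha\beta),\quad(\alpha\beta,\alpha\beta),\quad(\alpha\beta',\alpha'\beta),\quad(\alpha\beta,\alpha'\beta'),\quad(\alpha\beta,\alpha\beta',\alpha'\beta).$$

**(b)** *If $q\ge3$, any point and any line are the ends of a Hamilton path.*

**(c)** *Let $q=2$, let $v$ be a point of class $\alpha$, and let $w$ be a line of class $\beta$. The vertices can be partitioned into a path from $v$ to the other point of class $\alpha$, and a path from $w$ to a line of class $\beta'$.*

*Proof.* (a) The cycle of Lemma 4 has $q^2$ edges leading from a point to a line. Two of them, $e_1$ and $e_2$, have the same classes. At most $2q-2<q^2$ of them share a class with $e_1$, so some $e_3$ shares neither class. After an automorphism, $e_1,e_2$ have kind $\alpha\beta$ and $e_3$ has kind $\alpha'\beta'$.

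When we delete some of these edges, each resulting path runs from the line of one deleted edge to the point of the next. Deleting $\{e_1\}$, $\{e_1,e_2\}$, $\{e_1,e_3\}$ or $\{e_1,e_2,e_3\}$ gives the first, second, third or fifth list. The fourth is the third with $\beta$ and $\beta'$ interchanged.

(b) Let $v_0v_1\dots v_z$ be a Hamilton cycle. It gives a Hamilton path with adjacent ends. Since $q\ge3$, there is a chord $v_0v_j$. The ends of the Hamilton path $v_{j-1}\dots v_0v_j\dots v_z$ are not adjacent, for otherwise $v_{j-1}v_jv_0v_z$ would be a 4-cycle. Now apply automorphisms.

(c) Removing $v$ and its antipode from the 8-cycle leaves two paths on three vertices, each joining lines of different classes. Take the one containing $w$, and the path on the other five vertices. ∎

## 3. Dimensions 3 and 5

We use Etzion's cyclic shift method [3] and Schwartz's insertions [9]. For $n=5$ the insertions start from a shift-invariant cycle. The arXiv version of [3] does not establish such a cycle for every $q$, so we prove its existence here.

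For $n\in\{3,5\}$, let $V=\mathbb F_{q^n}$. Since $n$ is prime, the cyclic group $G=\mathbb F_{q^n}^*/\mathbb F_q^*$ acts freely on the nonzero proper subspaces. The 1-subspaces form one orbit, and so do the hyperplanes.

**Dimension 3.** For a primitive element $\xi$, put $D_i=\langle\xi^i\rangle$ and $E_i=\langle\xi^i,\xi^{i+1}\rangle$. Then $D_1,E_1,D_2,E_2,\dots$ is a Hamilton cycle of $\Gamma_q(1,1)$. Replacing its first four terms by $D_1,0,D_2,E_1,V,E_2$ gives one of $\Gamma_q(1,2)$.

**Dimension 5.** There are $t=q^2+1$ orbits of 2-subspaces and $t$ orbits of 3-subspaces. Choose representatives $X_i=\langle1,\gamma_i\rangle$ of the former, with indices modulo $t$.

Every 3-subspace $Y$ contains a member of each of these orbits, namely $zX_i$ for any nonzero $z\in Y\cap\gamma_i^{-1}Y$. The 3-subspace $Y_i=\langle1,\gamma_i,\gamma_i^2\rangle$ contains $q+1$ members of the $i$th orbit, namely $zX_i$ for $0\ne z\in X_i$. A 3-subspace has only $t+q$ subspaces of dimension 2, so it cannot contain $q+1$ members of each of two orbits. Hence the $Y_i$ lie in distinct orbits, and they represent all orbits of 3-subspaces.

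Let $\bar X_i\subset G$ be the image of $X_i\setminus\{0\}$. Fix $c_i\in G$ with $c_iX_{i+1}\subset Y_i$. Given $z_i\in\bar X_i$, put
$$g_0=1,\qquad g_i=g_{i-1}c_i/z_i,\qquad D_i=g_{i-1}X_i,\qquad E_i=g_{i-1}z_i^{-1}Y_i .$$
With $g=g_t$, we get a walk
$$D_1,E_1,D_2,E_2,\dots,D_t,E_t,gD_1. \tag{1}$$

We claim that the $z_i$ can be chosen so that $g$ generates $G$. For $q=2$ this holds because $|G|=31$ is prime and varying $z_1$ changes $g$.

Let $q\ge3$. For $1\ne\gamma\in G$, the space $\langle1,\gamma\rangle$ is a shift of exactly one $X_i$, in exactly one way. So $\gamma$ occurs exactly once as a ratio of two elements of the same $\bar X_i$. For a nontrivial character $\chi$ of $G$, write $\chi(\bar X_i)=\sum_{z\in\bar X_i}\chi(z)$. Then
$$\sum_{i=1}^t|\chi(\bar X_i)|^2=t(q+1)-1 .$$
By the AM–GM inequality, $\prod_i|\chi(\bar X_i)|\le(q+1)^{t/2}$. By Fourier inversion, each element of $G$ has at least
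$$\frac{(q+1)^t-(|G|-1)(q+1)^{t/2}}{|G|}$$
representations as $z_1\cdots z_t$. This is positive, since $t\ge10$ and $|G|<(q+1)^4$. The claim follows.

The shifts of (1) by the powers of $g$ now form a Hamilton cycle of $\Gamma_q(2,1)$.

Put $I=D_1\cap D_2$ and $J=E_1+E_2$, which have dimensions 1 and 4. Replace the first four terms of (1) by $D_1,I,D_2,E_1,J,E_2$. The shifts of the new walk form a Hamilton cycle of $\Gamma_q(2,2)$. That cycle contains a segment
$$I,D_2,E_1,J,\ (E_2,\dots,gD_1),\ gI,gD_2,gE_1,gJ,gE_2 .$$
Replace it by
$$I,0,gI,\ (gD_1,\dots,E_2),\ D_2,E_1,J,V,gJ,gE_1,gD_2,gE_2 ,$$
where the part in parentheses is reversed. This gives a Hamilton cycle of $\Gamma_q(2,3)$.

## 4. The induction step

Let $m\ge3$ and $\Gamma=\Gamma_q(m,\ell)$, and assume Theorem 1 for $m-1$.

### 4.1 Four types of subspaces

Write $V=\mathbb F_q^{2m+1}=\langle u\rangle\oplus W\oplus P$, where $P=\langle p\rangle$ and $\dim W=r=2m-1$. Put $H=W\oplus P$. The *trace* of a subspace $S$ is $(S+P)\cap W$, and the *level* of $S$ is the dimension of its trace. For $U\subseteq W$ and $\varphi\in W^*$, put
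$$h(U,\varphi)=\{v+\varphi(v)p:v\in U\}.$$
The subspaces with a given trace $U$ of dimension $k$ are as follows, where $w\in W$ and $c\in\mathbb F_q$.

| type | condition | form | dimension | number |
|---|---|---|---|---|
| generic | $P\not\subseteq S\not\subseteq H$ | $h(U,\varphi)+\langle u+w+cp\rangle$ | $k+1$ | $q^{r+1}$ |
| core | $P\subseteq S\subseteq H$ | $U+P$ | $k+1$ | $1$ |
| type H | $P\not\subseteq S\subseteq H$ | $h(U,\varphi)$ | $k$ | $q^k$ |
| type P | $P\subseteq S\not\subseteq H$ | $U+P+\langle u+w\rangle$ | $k+2$ | $q^{r-k}$ |

Vertices of $\Gamma$ of type H or P are called *side vertices*.

The traces of the generic vertices of $\Gamma$, and likewise those of the core vertices, are the subspaces of $W$ with dimension in $[m-\ell,m+\ell-1]$. They form the *base graph*, a copy of $\Gamma_q(m-1,\min(\ell,m))$. By induction it has a Hamilton cycle $U_0U_1\dots U_{2L-1}$. Let $M$ be the perfect matching formed by the edges $e_i=U_{2i}U_{2i+1}$.

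The space $W$ has more $m$-subspaces than $(m+1)$-subspaces. So some edge of $M$ joins an $(m-1)$-subspace to an $m$-subspace. Fix such an edge $e^*=(X^*\subset Y^*)$.

### 4.2 Blocks and the ring

Let $e=(X\subset Y)$ be an edge of $M$. Take a subspace $A$ of type H with trace $X$, and a subspace $C$ of type P with trace $Y$. These need not be vertices of $\Gamma$. We have
$$A\subset X+P\subset Y+P\subset C,$$
with each step of codimension one. The generic subspaces between $A$ and $C$ form a *block over $e$*.

Regard $C/A$ as a projective plane, with $Y+P$ as the line at infinity and $X+P$ as the vertical direction. The block consists of the affine points, which have trace $X$, and the non-vertical affine lines, which have trace $Y$. So it induces a copy of $B_q$. Moreover:

* $A$ is adjacent to all points of the block, and $C$ is adjacent to all its lines.
* For each point class $a$, the corresponding vertical line $y_a$ is adjacent to the whole class. The $y_a$ are the $q$ subspaces of $C$ of type P and trace $X$.
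* For each line class $s$, the corresponding point at infinity $x_s$ is adjacent to the whole class. The $x_s$ are the $q$ subspaces of type H and trace $Y$ that contain $A$.

A generic subspace $S$ with trace $X$ or $Y$ lies in exactly one block over $e$, given by $A=S\cap(X+P)$ and $C=S+Y+P$. So the blocks partition the generic vertices of $\Gamma$.

For $c\in\mathbb F_q$, let $\tau_c$ be the linear map that fixes $H$ pointwise and sends $u$ to $u+cp$. These maps fix all non-generic subspaces and act freely on the generic ones. Hence they preserve every class of every block and act transitively on it.

A pair $(w,\varphi)\in W\times W^*$ determines the block over $e$ with $A=h(X,\varphi)$ and $C=Y+P+\langle u+w\rangle$. This identifies the blocks over $e$ with the cosets of $K_e=Y\times X^\perp$, where $X^\perp$ is the annihilator of $X$. In particular, there are $q^{r-1}$ blocks over each edge of $M$. Every $m$-subspace of $W$ is an end of an edge of $M$. So the spaces $Y$ span $W$, the spaces $X$ have zero intersection, and the groups $K_e$ generate $W\times W^*$.

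Apply Lemma 3 to the groups $K_{e_i}$. It gives a cyclic order of all blocks, which we call the *ring*. Two consecutive blocks, over $e_i$ and $e_{i+1}$, are determined by a common pair $(w,\varphi)$. They therefore contain the adjacent vertices
$$h(U_{2i+1},\varphi)+\langle u+w\rangle\quad\text{and}\quad h(U_{2i+2},\varphi)+\langle u+w\rangle .$$
Call the classes of these vertices the *exit class* of the first block and the *entry class* of the second. Applying the maps $\tau_c$ gives:

> **(R)** Every vertex in the exit class of a block has a neighbour in the entry class of the next block.

In each block, one of the entry and exit classes is a point class and the other is a line class. We always denote this point class by $\alpha$ and this line class by $\beta$.

### 4.3 Covering the side vertices

Give each block two *slots*. Each slot has two lists of side vertices.

| | point list | line list |
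|---|---|---|
| slot 1 | $A$ and $y_\alpha$ | $C$ and $x_\beta$ |
| slot 2 | $A$ and all $y_a$ with $a\ne\alpha$ | $C$ and all $x_s$ with $s\ne\beta$ |

Subspaces that are not vertices of $\Gamma$ are omitted from the lists. A *virtual edge* carried by a slot joins a member of its point list to a member of its line list.

Call a side vertex *upper* if its level is at least $m$, and *lower* otherwise. A *real edge* is an edge of $\Gamma$ between two side vertices of the same type that are both upper or both lower. It is *outward* at the end whose level is closer to $r/2$.

**Lemma 6.** *There is a 2-regular multigraph $F$ on the side vertices, made of real and virtual edges, with the following properties.*

1. *Each slot carries at most one edge of $F$.*
2. *At each vertex, at most one edge of $F$ is an outward real edge.*
3. *In some block $B^*$ over $e^*$, slot 2 carries an edge $y_{\alpha'}x_{\beta'}$. Slot 1 of $B^*$ is empty if $q\ge3$, and carries $y_\alpha x_\beta$ if $q=2$.*

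*Proof.* We construct a fractional solution and round it.

**Step 1: weights on real edges.** Within $[0,r]$, vertices of type H occupy the levels $[m+1-\ell,m+\ell]$, and vertices of type P occupy the levels $[m-1-\ell,m+\ell-2]$. Replacing $k$ by $r-k$ and interchanging the two types preserves these ranges, the range of the base graph, and all vertex counts. So we describe the weights on the upper levels, and use their mirror image on the lower levels.

Let $\rho_k$ be the number of $(k+1)$-subspaces of $W$ divided by the number of $k$-subspaces. Then
$$\rho_k=\frac{q^{r-k}-1}{q^{k+1}-1},\qquad \rho_m\le q^{-2},\qquad \rho_k\le q^{-4}\quad(m<k\le r).$$
The stabilizer of $P$ and $H$ in $GL(V)$ is transitive on the subspaces of a given type and level. So the real edges of one type between levels $k$ and $k+1$ form a biregular graph, and we give them all the same weight. If the vertices with a given trace on level $k+1$ receive total weight $f$ from these edges, then those with a given trace on level $k$ receive $\rho_kf$.

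Put $\Theta=2q^m+2q^{m-1}$. For $\theta\in[0,\Theta]$, define by downward recursion
$$\begin{aligned}
f_k&=2q^k-\rho_kf_{k+1}-\varepsilon_k\theta &&\text{for } m<k\le\min(m+\ell,r),\\
g_k&=2q^{r-k}-\rho_kg_{k+1} &&\text{for } m\le k\le m+\ell-2 .
\end{aligned}$$
Both sequences are zero for all larger $k$; in particular $g_m=0$ when $\ell=1$. Here $\varepsilon_k=1$ if $k\le m+\ell-1$, and $\varepsilon_k=0$ otherwise.

By downward induction, $0\le g_k\le2q^{r-k}$ and $0\le f_k\le2q^k$. For $f_k$ this uses
$$\theta+\rho_kf_{k+1}\le2q^{k-1}+2q^{k-2}+2q^{k-3}<2q^k\qquad(k>m).$$
Consequently
$$\rho_kf_{k+1}\le q^k\quad\text{and}\quad\rho_kg_{k+1}\le q^{r-k}\qquad(m\le k\le r). \tag{2}$$
The continuous function $\theta\mapsto2q^m-\rho_mf_{m+1}+g_m$ maps $[0,\Theta]$ into itself. Fix $\theta$ with
$$\theta=2q^m-\rho_mf_{m+1}+g_m. \tag{3}$$

For $k>m$, weight the real edges between levels $k-1$ and $k$ so that the total per trace on level $k$ is $f_k$ for type H and $g_k$ for type P. By (2), the outward weight at each vertex is at most 1.

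Define the *deficit* of a side vertex as 2 minus the total weight of its real edges. The recursions, together with (2), (3) and their mirror images, give three facts.

* Deficits are nonnegative and depend only on type and level.
* The deficits of the side vertices with trace $U$ sum to $\theta$ if $U$ is in the base graph, and to 0 otherwise.
* Vertices of type H on level $m$, and of type P on level $m-1$, have deficit at least 1.

**Step 2: weights on slots.** Put $d=q^{m-1}$ and $\kappa=q/(q-1)$. There are $d^2$ blocks over each edge of $M$. Since $m\ge3$, we have $2(q^2-1)\le q^m$, and so
$$\theta\le2(q+1)d\le\kappa d^2. \tag{4}$$

To give a block *load* $z\le\kappa$, put weight $z/q$ on slot 1 and weight $z(q-1)/q$ on slot 2. Both weights are at most 1. Each slot distributes its weight over its point list, and also over its line list.

For any splitting $z=z'+z''$ into nonnegative parts, we can arrange that $A$ receives $z'$ and every $y_a$ receives $z''/q$. Indeed, let each slot give $z''/q$ to each $y_a$ in its list and the rest to $A$. The same holds, independently, for $C$ and the $x_s$.

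Over an edge $e=(X\subset Y)\ne e^*$, give every block load $\theta/d^2$, which (4) allows. On the point lists, split the load in proportion to the total deficits of the two types with trace $X$. On the line lists, do the same for trace $Y$. A type that is absent from $\Gamma$ gets nothing. Side vertices of the same type and trace occur in equally many blocks, so each receives exactly its deficit.

The blocks over $e^*$ form a $d\times d$ array, with rows indexed by $A$ and columns by $C$. Give each diagonal block load $\kappa$, all of it going to the $y_a$ and the $x_s$. Then each vertex of type P with trace $X^*$, and each vertex of type H with trace $Y^*$, receives $1/(q-1)$. This is at most its deficit.

The remaining deficits sum to $\theta-\kappa d$ at each end of $e^*$, and still depend only on type and trace. Meet them as before using the off-diagonal blocks, of which each row and each column has $d-1$. Each such block gets load $(\theta-\kappa d)/(d^2-d)$, which is at most $\kappa$ by (4). Let $B^*$ be a diagonal block.

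**Step 3: rounding.** Form the following network.

* Side vertices of even level supply 2 units, and those of odd level demand 2 units.
* Each slot is an arc of capacity 1. It has incoming arcs from the members of its even-level list, and outgoing arcs to the members of its odd-level list.
* Each real edge is an arc directed from its even end to its odd end. However, the edges that are outward at a vertex $v$ are attached to an auxiliary node in place of $v$. This node is joined to $v$ by a suitably directed arc of capacity 1.

Steps 1 and 2 give a feasible flow. By the integrality theorem, it is a convex combination of feasible integer flows, each of which rounds every arc value up or down. Each of these flows defines a multigraph $F$ with properties 1 and 2.

In $B^*$, the arcs to or from $A$ and $C$ have value 0, slot 2 has value 1, and slot 1 has value $1/(q-1)$. If $q=2$, every one of the integer flows therefore has property 3. If $q\ge3$, at least one of them leaves slot 1 empty, and it has property 3. ∎

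The real edges of $F$ form a forest. Indeed, on a cycle of real edges, a vertex whose level is closest to $r/2$ would have two outward edges.

### 4.4 Inserting the core

If $q=2$, first replace the virtual edges $y_\alpha x_\beta$ and $y_{\alpha'}x_{\beta'}$ of $B^*$ by $y_\alpha x_{\beta'}$ and $y_{\alpha'}x_\beta$. We still call these virtual edges of $B^*$. Let $yx$ denote $y_{\alpha'}x_\beta$ if $q=2$, and $y_{\alpha'}x_{\beta'}$ if $q\ge3$.

Delete $e^*$ from the Hamilton cycle of the base graph, and add $P$ to every vertex. This gives a path in $\Gamma$ through all core vertices, from $X^*+P$ to $Y^*+P$. Its ends are adjacent to $y$ and $x$, respectively. Replace the virtual edge $yx$ by the path
$$y,\ X^*+P,\ \dots,\ Y^*+P,\ x .$$
We obtain a 2-regular multigraph $F'$ on all non-generic vertices of $\Gamma$. Its non-virtual edges are edges of $\Gamma$.

*Every cycle of $F'$ contains a virtual edge.* For cycles avoiding the core, this holds because the real edges form a forest. On the cycle through the core, the part outside the inserted path joins $x$ to $y$. These vertices have different types, so that part cannot consist of real edges only.

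The block $B^*$ now has no virtual edge if $q\ge3$. It has the single virtual edge $y_\alpha x_{\beta'}$ if $q=2$.

### 4.5 Merging the cycles

We introduce formal vertices called *terminals*. Each belongs to a block and is labelled with a class of that block. The terminals will later become the ends of paths inside the block.

Every block gets a point terminal $\pi_0$ labelled $\alpha$ and a line terminal $\lambda_0$ labelled $\beta$. These are its entry and exit terminals, in the appropriate order. Join the exit terminal of each block to the entry terminal of the next block in the ring.

Suppose slot $j$ of a block $B\ne B^*$ carries an edge $vv'$ of $F'$, with $v$ in the point list. Delete this edge. Join $v$ to a new point terminal $\pi_j$ of $B$, and join $v'$ to a new line terminal $\lambda_j$ of $B$. Label these terminals with classes that are entirely adjacent to $v$ and $v'$, respectively. By the definition of the slots, we can use $\alpha,\beta$ when $j=1$, and some $\alpha'\ne\alpha$, $\beta'\ne\beta$ when $j=2$.

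If $q=2$, delete also the virtual edge of $B^*$. Join $y_\alpha$ to a terminal $\pi_1$ of $B^*$ labelled $\alpha$, and join $x_{\beta'}$ to a terminal $\lambda_2$ of $B^*$ labelled $\beta'$.

Call all edges now present *fixed*. Every non-generic vertex has two fixed edges, and every terminal has one. So adding a pairing of the terminals within each block produces a disjoint union of cycles.

In $B^*$ we always use the pairing $\{\pi_0\lambda_0\}$ if $q\ge3$, and $\{\pi_0\pi_1,\lambda_0\lambda_2\}$ if $q=2$. In any other block, call a pairing *admissible* if it matches point terminals to line terminals and, when there are six terminals, does not contain $\pi_2\lambda_2$.

**Lemma 7.** *Some choice of admissible pairings produces a single cycle.*

*Proof.* Choose admissible pairings that give as few cycles as possible. We first show that all terminals of a block $B\ne B^*$ lie on one cycle. This is clear if $B$ has two terminals.

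Otherwise, remove the pairing of $B$. The cycles through its terminals break into paths, whose ends define a pairing $\sigma$ of the terminals of $B$. Two pairings of four or six objects with no common pair form a single cycle. By minimality, it therefore suffices to find an admissible pairing disjoint from $\sigma$.

With four terminals there are two admissible pairings. One of them differs from $\sigma$, and is then disjoint from it.

With six terminals, the admissible pairings are
$$\{\pi_i\lambda_2,\ \pi_2\lambda_j,\ \pi_{1-i}\lambda_{1-j}\},\qquad i,j\in\{0,1\}.$$
The condition $\pi_i\lambda_2\notin\sigma$ excludes at most one value of $i$. The condition $\pi_2\lambda_j\notin\sigma$ excludes at most one value of $j$.

* If some value is excluded, choose non-excluded $i$ and $j$. Then $\sigma$ contains $\pi_{1-i}\lambda_2$ or $\pi_2\lambda_{1-j}$, so it does not contain $\pi_{1-i}\lambda_{1-j}$.
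* If no value is excluded, choose any $i,j$ with $\pi_{1-i}\lambda_{1-j}\notin\sigma$.

This proves the first claim.

Now let $\Lambda$ be the graph consisting of the fixed edges, the pairing of $B^*$, and a complete graph on the terminals of each other block. Both ends of any edge of $\Lambda$ lie on the same one of our cycles. It remains to show that $\Lambda$ is connected.

Consider pairing $\pi_0$ with $\lambda_0$ in every block, and pairing the two terminals of each virtual edge. This gives one cycle through all entry and exit terminals, together with subdivisions of the cycles of $F'$. If $q=2$, changing to the prescribed pairing of $B^*$ merges the first cycle with the cycle through $y_\alpha x_{\beta'}$.

In both cases the resulting cycles lie in $\Lambda$ and cover its vertices. One of them contains all entry and exit terminals. By §4.4, each of the others contains a terminal of some block $B\ne B^*$, and this terminal is adjacent in $\Lambda$ to the entry terminal of $B$. So $\Lambda$ is connected. ∎

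### 4.6 Realizing the cycle in $\Gamma$

Fix pairings as in Lemma 7. In a block $B\ne B^*$, the labels of the pairs form one of the five lists in Lemma 5(a). So we can partition $B$ into paths, one for each pair, and identify each terminal with a path end in its labelled class. The fixed edges from these terminals to side vertices become edges of $\Gamma$. All of this remains true if we apply a map $\tau_c$ to the paths of a single block.

Go around the ring, from the block after $B^*$ to the block before $B^*$. Leave the first of these blocks unchanged. In each later block, apply a map $\tau_c$ that makes its entry vertex adjacent to the exit vertex of the preceding block. This is possible by (R), since the maps $\tau_c$ are transitive on each class.

Only $B^*$ remains. Choose a vertex of its entry class adjacent to the exit vertex of the preceding block. Choose a vertex of its exit class adjacent to the entry vertex of the following block. Both exist, by (R) and transitivity. One of them is a point $v$ of class $\alpha$, and the other is a line $w$ of class $\beta$.

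* If $q\ge3$, Lemma 5(b) gives a Hamilton path of $B^*$ from $v$ to $w$.
* If $q=2$, Lemma 5(c) partitions $B^*$ into a path from $v$ to a neighbour of $y_\alpha$, and a path from $w$ to a neighbour of $x_{\beta'}$.

In both cases this realizes the prescribed pairing of $B^*$. The single cycle of Lemma 7 has become a cycle of $\Gamma$ that visits every generic, core and side vertex exactly once. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

We need a cycle in $\mathcal P_q(n)$ that alternates between dimensions $k$ and $k+1$ and contains every $k$-subspace. We use induction on $n$. For $n=2k+1$ this is Theorem 1 with $\ell=1$.

Let $n\ge2k+2$, and write $\mathbb F_q^n=W\oplus\langle p\rangle$. By induction, the $k$-subspaces of $W$ have an ordering $(U_i)$ as in the theorem.

With $h$ defined as in §4.1, the $k$-subspaces not containing $p$ are the spaces $h(U_i,\varphi)$. For fixed $i$, they correspond to the cosets of $U_i^\perp$ in $W^*$. These subgroups generate $W^*$, because $\bigcap_iU_i=0$. By Lemma 3, the spaces have a cyclic order in which consecutive ones are $h(U_i,\varphi)$ and $h(U_{i+1},\varphi)$ for a common $\varphi$. Their sum $h(U_i+U_{i+1},\varphi)$ has dimension $k+1$, and it determines both $i$ and $\varphi|_{U_i}$. So these sums are distinct. We obtain an alternating cycle $Z$ through all $k$-subspaces not containing $p$, and no vertex of $Z$ contains $p$.

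Next we find a path of subspaces of $W$ that alternates between dimensions $k$ and $k-1$, contains every $(k-1)$-subspace, and has ends $U_1$ and $U_2$. For $k=1$, take $U_1,0,U_2$.

For $k\ge2$, induction gives an alternating cycle through all $(k-1)$-subspaces of $W$. It misses some $k$-subspace $S'$, since $W$ has more $k$-subspaces than $(k-1)$-subspaces. Choose a hyperplane $T$ of $S'$ and a neighbour $S$ of $T$ on the cycle. Replacing the edge $TS$ by $TS'$ gives a path from $S$ to $S'$. Since $\dim(S\cap S')=k-1$, some element of $GL(W)$ maps $(S,S')$ to $(U_1,U_2)$. The image of the path is as required.

Add $\langle p\rangle$ to every vertex of this path. The new path contains all $k$-subspaces through $p$, and it is disjoint from $Z$. Take a segment
$$h(U_1,\varphi),\quad h(U_1+U_2,\varphi),\quad h(U_2,\varphi)$$
of $Z$, and replace its middle vertex by the new path. This is valid because $h(U_i,\varphi)$ is a hyperplane of $U_i+\langle p\rangle$. The result is the required cycle. ∎
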